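\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\K{\mathbb K}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\G{\mathbf G}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\fA{\mathfrak A}
\def\fG{\mathfrak G}
\def\fg{\mathfrak g}
\def\fl{\mathfrak l}
\def\fm{\mathfrak m}
\def\fso{\mathfrak{so}}
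\def\fsp{\mathfrak{sp}}
\def\ve{\varepsilon}

\begin{document}

\title[Failure of spectral stability]{On the failure of spectral stability for locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold covered by an irreducible symmetric space $X$ of non-compact type and rank at least two, associated to an orthogonal or symplectic group of $\ell\times\ell$ matrices with $\ell$ large. We prove that all but finitely many finite coverings of $M$ have a new eigenvalue of size at most $C\lambda_0(X)/\ell$, where $C$ is an absolute constant. The first positive eigenvalue of $M$ obeys the same bound, and so does that of every closed quaternionic hyperbolic manifold of large dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $M$ be a closed and connected Riemannian manifold. We write $\lambda_1(M)$ for the first positive eigenvalue of its Laplacian and $\lambda_0(\tilde M)$ for the bottom of the spectrum of its universal cover. As in \cite{BMP}, a finite Riemannian covering $M'\to M$ is called \emph{$[0,\Lambda]$-stable} if every eigenfunction on $M'$ with eigenvalue at most $\Lambda$ is pulled back from $M$.

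For $\Lambda>\lambda_0(\tilde M)$, test functions on disjoint balls show that no covering of large degree is $[0,\Lambda]$-stable. The basic question is whether this is the only obstruction: given $\Lambda<\lambda_0(\tilde M)$, are there $[0,\Lambda]$-stable coverings of arbitrarily large degree? A companion question asks for closed manifolds of large volume, modelled on a given symmetric space $X$, whose $\lambda_1$ is close to $\lambda_0(X)$. Three lines of earlier work bear on these questions.

1) Hide and Magee \cite{HM} answered the second question affirmatively for the hyperbolic plane, using the strong convergence of random permutations \cite{BC}. Ballmann, Mondal, and Polymerakis \cite[Theorem D]{BMP} showed that the first has a positive answer whenever $\pi_1(M)$ has strongly convergent permutation representations. Orientable surface groups have such representations \cite{LM,MPH}. For hyperbolic manifolds of higher dimension, see the conjecture and the results on unitary representations in \cite{MT}, as well as \cite{GKMP,HPRT}.

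2) Strong convergence can fail. This happens for permutation representations of a product of three non-abelian free groups \cite{Ma} and for unitary representations of $\mathrm{SL}_4(\Z)$ \cite{MS}. Such a failure does not by itself produce small eigenvalues of the Laplacian.

3) Burger, Li, and Sarnak \cite{BLS} showed that large subgroups give rise to non-tempered spectrum on sufficiently deep congruence coverings; compare \cite{LSV} for buildings. This exhibits some unstable coverings, but leaves room for a better choice.

We show that, for most symmetric spaces of higher rank outside type A, no better choice exists. Say that a symmetric space $X$ is \emph{of type BCD and degree $\ell$} if the Lie algebra of its isometry group is $\fso_\ell(\C)$, $\fsp_\ell(\C)$, or a non-compact real form of one of these. Here $\ell$ is the size of the matrices. \emph{Throughout, $X$ is of type BCD and degree $\ell\ge500$.} In \eqref{LambdaX} we define an explicit number $\Lambda_X$ with
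\begin{align}\label{ratio}
  \Lambda_X\le\frac{3\cdot10^5}{\ell}\,\lambda_0(X).
\end{align}

\begin{theo}\label{main}
If $X$ has rank at least two, then every closed manifold covered by $X$ has only finitely many $[0,\Lambda_X]$-stable finite coverings.
\end{theo}

The irreducible symmetric spaces of non-compact type that we have left out are those of type A, which belong to $\mathfrak{sl}_n(\C)$ and its real forms, and finitely many others. Hence we obtain the following.

\begin{coro}
Fix $\ve>0$. With finitely many exceptions up to scaling, an irreducible symmetric space of non-compact type and rank at least two is either of type A, or every closed manifold $M$ covered by it has only finitely many $[0,\ve\lambda_0(\tilde M)]$-stable finite coverings.
\end{coro}

The proof of Theorem \ref{main} rests on a negative answer to the second question. It is important that lattices with torsion are allowed here.

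\begin{theo}\label{absolute}
For every cocompact arithmetic lattice $\Gamma\subseteq\Isom(X)$, we have $\lambda_1(\Gamma\backslash X)\le\frac23\Lambda_X$.
\end{theo}

Unless $X$ is a real hyperbolic space, all lattices are arithmetic, by the theorems of Margulis \cite{Mar}, Corlette \cite{Co}, and Gromov and Schoen \cite{GS}. In particular, the theorem of Hide and Magee does not extend to all negatively curved symmetric spaces.

\begin{coro}
Let $M$ be a closed quaternionic hyperbolic manifold of real dimension $4n$, $n\ge250$, with curvature in $[-4,-1]$. Then
\[
  8n\le\lambda_1(M)\le100n,\qquad\text{whereas}\qquad\lambda_0(\tilde M)=(2n+1)^2.
\]
\end{coro}

\begin{proof}
The lower bound is due to Kostant \cite{Ko}. In the present normalization, \eqref{LambdaX} gives $\Lambda_X=64n+20128\le150n$. Now apply Theorem \ref{absolute}.
\end{proof}

The \emph{congruence degree} of a covering of an arithmetic manifold is its degree as seen by the congruence topology; see Section \ref{subarith}. Our next result holds in any rank. Together with the congruence subgroup property, it implies Theorem \ref{main}.

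\begin{theo}\label{congruence}
If $M$ is a closed arithmetic manifold covered by $X$, then the $[0,\Lambda_X]$-stable finite coverings of $M$ have bounded congruence degree. In particular, only finitely many congruence coverings of $M$ are $[0,\Lambda_X]$-stable.
\end{theo}

Real hyperbolic manifolds often have a second supply of coverings, pulled back under a surjection of $\pi_1(M)$ onto a non-abelian free group. Their first Betti numbers grow with the degree. An elementary argument, valid for any metric, rules them out as well.

\begin{theo}\label{betti}
Let $M$ be a closed and connected Riemannian manifold with $\Ric\ge-\kappa$, where $\kappa\ge0$, and let $\Lambda>2\kappa$. Then the $[0,\Lambda]$-stable finite coverings of $M$ have bounded first Betti number.
\end{theo}

\subsection{On the remaining cases}
We do not settle the first question in rank one. For an arithmetic hyperbolic manifold of dimension $d\ge500$, we have $\Lambda_X\le40d$ and $\lambda_0(X)=(d-1)^2/4$. Theorems \ref{congruence} and \ref{betti} say that an infinite family of $[0,40d]$-stable coverings would have bounded congruence degree and bounded first Betti number. We do not know whether such a family exists.

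Type A should be a true exception. For quotients of $\mathrm{SL}_n(\R)/\mathrm{SO}(n)$ defined by division algebras of prime degree $n$, the generalized Ramanujan conjecture predicts that congruence coverings have no new eigenvalues below $\lambda_0(X)$. We have not tried to optimize the constants.

\subsection{Structure of the paper}
Section \ref{secprelim} fixes notation and states the results we quote. In Section \ref{sectest} we construct test functions on tubes about totally geodesic subspaces. They give a quantitative form of the mechanism of \cite{BLS}, by a comparison argument in the manner of Cheng \cite{Ch}.

To obtain an eigenvalue without passing to a covering, we need a subspace whose tube fills only a small part of the quotient. We find it in Section \ref{secidem}, where we show that every arithmetic lattice normalizes an order containing a self-adjoint idempotent of rank at most eight. The model is the classical fact that $E_8$ splits off any indefinite even unimodular lattice with at least eight positive squares. In Section \ref{sectube}, Kronecker's argument on algebraic integers shows that nearby translates of this idempotent commute. This bounds the overlap of the tubes and proves Theorem \ref{absolute}.

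In Section \ref{secconstraints} we derive two constraints on stable coverings. In Section \ref{secmain} we show that they bound the congruence degree, following the pattern of the proof of strong approximation for linear groups \cite{No,LS}. Section \ref{secbetti} contains the proof of Theorem \ref{betti}.

\section{Preliminaries}\label{secprelim}

\subsection{The symmetric spaces}
Let $\fg\subseteq\Mat_\ell(\C)$ be the Lie algebra of $\Isom(X)$. Set $\K=\C$ if $\fg$ is complex and $\K=\R$ otherwise. A point $x\in X$ is a Cartan involution of $\fg$. It has the form $Y\mapsto-Y^*$ for a Hermitian product on $\C^\ell$, whose operator norm we denote by $\|\cdot\|_x$. Tangent vectors at $x$ are the Hermitian elements of $\fg$, and we normalize the metric by $|Y|^2=\frac12\tr Y^2$.

The eigenvalues of $Y$ come in pairs $\pm y$, so $\|Y\|_x\le|Y|$ and the curvature lies in $[-4,0]$. From the Killing form we get $\Ric=-\kappa$, where
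\[
  \kappa=[\K:\R]\,(\ell\mp2)\ge\ell-2,
\]
with the upper sign in the orthogonal case and the lower sign in the symplectic case.

Let $q$ be the rank of $X$. The table lists a subalgebra $\fg'$ and the codimension $c$ of its symmetric space in $X$. In the first two rows, $s\ge q$.
\[
\begin{array}{c|c|c|c}
 \fg&\fg'&q&c\\ \hline
 \fso(s,q)&\fso(s-8,q)&q&8q\\
 \fsp(s,q)&\fsp(s-2,q)&q&8q\\
 \fso^*_\ell&\fso^*_{\ell-8}&\lfloor\ell/4\rfloor&4\ell-20\\
 \fsp_\ell(\R)&\fsp_{\ell-4}(\R)&\ell/2&2\ell-2\\
 \fso_\ell(\C)&\fso_{\ell-8}(\C)&\lfloor\ell/2\rfloor&8\ell-36\\
 \fsp_\ell(\C)&\fsp_{\ell-4}(\C)&\ell/2&4\ell-6
\end{array}
\]
In all cases, $c\le16q$ and $q\le\ell/2$. We define
\begin{align}\label{LambdaX}
  \Lambda_X=2c\kappa+100(c+2)^2.
\end{align}

Recall that $\lambda_0(X)=|\rho|^2$, where $2\rho=\sum_{\alpha>0}m_\alpha\alpha$ is the sum of the positive restricted roots with multiplicities. The closed positive chamber contains a vector $Y$ with eigenvalues in $\{0,\pm\frac12\}$ and $|Y|^2\ge q/4$. Since $0\le\alpha(Y)\le1$ for $\alpha>0$,
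\[
  \kappa|Y|^2=\sum_{\alpha>0}m_\alpha\alpha(Y)^2\le2\rho(Y)\le2|\rho||Y|.
\]
Thus $\lambda_0(X)\ge\kappa^2q/16$. Since $\Lambda_X\le q(32\kappa+16200\ell)$, we obtain \eqref{ratio}.

\subsection{Arithmetic lattices}\label{subarith}
We refer to \cite{KMRT,PR} for the following. Let $\Gamma\subseteq\Isom(X)$ be a cocompact arithmetic lattice. It determines a number field $F$, a place $w$ with $F_w=\K$, and an $F$-form $\fg_F$ of $\fg$. All other archimedean places are real, and $\fg_F$ is compact at them. We write $\fG$ for $\fg_F$ viewed as a Lie algebra over $\Q$. The group of automorphisms of $\fG$ embeds into $\Isom(X)$. It contains $\Gamma$, and $\Gamma$ has finite index in the stabilizer of a Lie lattice $\fG_\Z$.

There are a division algebra $D$, equal to $F$ or to a quaternion algebra over $F$, and a Hermitian or skew-Hermitian space $(V,h)$ over $D$ with the following property. If $A=\End_D(V)$ and $\sigma$ is the adjoint involution, then
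\[
  \fg_F=\{Y\in A\mid\sigma(Y)=-Y\}.
\]
We regard $A$ as a subring of $\Mat_\ell(\C)$ by means of $w$; ranks of elements of $A$ refer to this embedding. Since $\Gamma$ is cocompact, $h$ is anisotropic. The $F$-linear elements of $\Gamma$ form a subgroup $\Gamma_0$ of index at most two, which acts on $(A,\sigma)$ by $F$-automorphisms.

Let $G$ be the identity component of the isometry group of $h$, let $\tilde G$ be its simply connected cover, and let $\G$ be the restriction of scalars of $\tilde G$ to $\Q$. Denote the preimage of $\Gamma$ in $\G(\Q)$ by $\tilde\Gamma$, and its closure in the finite adelic points of $\G$ by $K(\Gamma)$. By strong approximation, $K(\Gamma)$ is compact and open. For a subgroup $\Gamma'\subseteq\Gamma$ of finite index, the \emph{congruence degree} is $[K(\Gamma):K(\Gamma')]$. For congruence subgroups, it equals $[\tilde\Gamma:\tilde\Gamma']$. The image of $\tilde\Gamma$ has finite index in $\Gamma$.

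For our groups, the congruence subgroup property is due to Kneser, Rapinchuk, and Tomanov; see \cite[\S9.5]{PR}.

\begin{thm}\label{csp}
If $X$ has rank at least two, then the natural map from the profinite completion of $\tilde\Gamma$ onto $K(\Gamma)$ has finite kernel.
\end{thm}

We also use the Hasse principle in the following form; see \cite[Chapter 10]{Sc} or \cite[\S6.6]{PR}.

\begin{thm}\label{hasse}
Let $V'\subseteq V$ be a subspace of dimension at least four over $D$, and let $a=h(e,e)$ for some $e\neq0$ in $V$. If $V'$ represents $a$ at all real places, then it represents $a$ over $F$.
\end{thm}

\subsection{Buildings and linear groups}
The next statements are part of Bruhat--Tits theory; see \cite[\S\S2--3]{Ti}.

\begin{thm}\label{building}
Let $\cB$ be the building of a simply connected semisimple group $\mathbf S$ over a $p$-adic field $E$.
\begin{enumerate}
\item The $E$-automorphisms of $\mathbf S$ act isometrically on $\cB$ with compact open stabilizers, and every relatively compact subgroup has a fixed point.
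\item The fixed point set of the stabilizer of $b\in\cB$ in $\mathbf S(E)$ is the closure of the facet of $b$.
\item Let $\nu$ be an $E$-cocharacter of a central quotient of $\mathbf S$, let $b\in\cB$, and let $E'/E$ be finite and unramified. Then there is a $g\in\mathbf S(E)$ such that $g\nu(\zeta)g^{-1}$ fixes $b$, in the building over $E'$, for all units $\zeta$ of $E'$.
\end{enumerate}
\end{thm}

Assertion (3) says that $b$ lies in the apartment of a maximal split torus containing a conjugate of the image of $\nu$.

By Borel and Tits \cite{BT}, every non-trivial unipotent subgroup of the rational points of a semisimple group over $\Q_p$ or $\F_p$ determines a proper rational parabolic subgroup. This parabolic subgroup is invariant under all automorphisms which preserve the given subgroup.

Finally, we need the following results of Jordan (see \cite{LP}), Guralnick \cite{Gu}, and Nori \cite{No}, respectively.

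\begin{thm}\label{finite}
Let $L\subseteq\GL_n(\F_p)$ be a subgroup, where $p$ is large in terms of $n$.
\begin{enumerate}
\item If $p\nmid|L|$, then $L$ has an abelian subgroup of index bounded in terms of $n$.
\item If $L$ has no non-trivial normal $p$-subgroup, then $L$ acts semisimply.
\item Let $\fl$ be the span of the logarithms of the elements of order $p$ in $L$. These elements generate the same group as the $\exp N$ with $N\in\fl$ nilpotent.
\end{enumerate}
\end{thm}

\subsection{Conventions}
Coverings are connected and $\Delta\ge0$. From now on, $\Gamma\subseteq\Isom(X)$ is a cocompact arithmetic lattice, possibly with torsion. Functions on $\Gamma\backslash X$ are $\Gamma$-invariant functions on $X$. A subgroup $\Gamma'\subseteq\Gamma$ of finite index is \emph{stable} if every $\Gamma'$-invariant eigenfunction with eigenvalue at most $\Lambda_X$ is $\Gamma$-invariant.

\section{Test functions on tubes}\label{sectest}
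For $r\ge0$, set
\[
  \psi(r)=e^{-\kappa r^2/2}\chi(r),\qquad\chi(r)=\max\{1-100r^2,0\}^2.
\]
For a complete, connected, totally geodesic submanifold $\Sigma\subseteq X$, set $\psi_\Sigma=\psi(d(\cdot,\Sigma))$. This function is of class $C^{1,1}$ and is supported in the tube of radius $1/10$ about $\Sigma$.

\begin{lem}\label{subsolution}
If the codimension of $\Sigma$ is between $1$ and $c$, then $\Delta\psi_\Sigma\le\frac12\Lambda_X\psi_\Sigma$ weakly.
\end{lem}

\begin{proof}
Let $r=d(\cdot,\Sigma)$. Along a unit speed geodesic leaving $\Sigma$ perpendicularly, choose parallel orthonormal fields $E_i$ spanning its normal space, each initially tangent or normal to $\Sigma$. At most $c-1$ of them are normal to $\Sigma$. The plane spanned by $E_i$ and the geodesic has constant curvature $-\mu_i^2$, and $\sum\mu_i^2=\kappa$.

Apply the index lemma to $E_i(s)$ in the tangent case and to $(s/r)E_i(s)$ in the normal case. It bounds $\Hess r(E_i,E_i)$ by $\mu_i^2r$ and by $1/r+\mu_i^2r/3$, respectively. Hence $-\Delta r\le(c-1)/r+\kappa r$. Since $\psi'\le0$, we get for $0<r<1/10$
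\[
  -\Delta\psi_\Sigma\ge\psi''+\Big(\frac{c-1}r+\kappa r\Big)\psi'
  =e^{-\kappa r^2/2}\Big(\chi''+\frac{c-1}r\chi'-\kappa r\chi'-c\kappa\chi\Big).
\]
Here $-\kappa r\chi'\ge0$. With $y=1-100r^2$, we also have
\[
  \chi''+\frac{c-1}r\chi'+50(c+2)^2\chi=50\big((c+2)y-4\big)^2\ge0.
\]
Thus the asserted inequality holds almost everywhere, and hence weakly.
\end{proof}

\begin{prop}\label{rayleigh}
Let $\cF$ be a non-empty, $\Gamma$-invariant, locally finite family of submanifolds as in Lemma \ref{subsolution}. Then $u=\max_{\Sigma\in\cF}\psi_\Sigma$ has Rayleigh quotient at most $\Lambda_X/2$ on $\Gamma\backslash X$.
\end{prop}

\begin{proof}
Locally, $u$ is a maximum of finitely many weak subsolutions. So $u$ is Lipschitz and $\Delta u\le\frac12\Lambda_Xu$ weakly. Test this inequality against $u$.
\end{proof}

\section{Integral idempotents}\label{secidem}
For a subspace $W\subseteq V$, let $P_W\in A$ be the orthogonal projection onto $W$. It exists because $h$ is anisotropic. The $P_W$ are precisely the idempotents fixed by $\sigma$.

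\begin{lem}\label{subspace}
There is a subspace $W\subseteq V$ with the following properties:
\begin{enumerate}
\item $P_W$ has rank eight in the orthogonal and rank four in the symplectic case;
\item the Lie algebra of isometries of $W^\perp\otimes F_w$ is $\fg'$;
\item $W\otimes F_v$ is hyperbolic at every finite place $v$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m=8$ if $D=F$, in which case $h$ is symmetric. If $D\ne F$, let $m=2$ for Hermitian and $m=4$ for skew-Hermitian $h$. Choose $e_1\ne0$ in $V$ and set $a=h(e_1,e_1)$. In the first two rows of the table, we require $e_1D$ to be definite at $w$, of the sign corresponding to $s$. This is a non-empty open condition.

Suppose that we have pairwise orthogonal vectors $e_1,\dots,e_j$ with $h(e_i,e_i)=a$, where $j<m$. Their orthogonal complement represents $a$ at the real places other than $w$, since $h$ is definite there. It does so at $w$ as well. In the first two rows this is because $s$ is large, and in the next two because all non-degenerate forms of rank one over $D_w$ are isometric. Theorem \ref{hasse} provides $e_{j+1}$.

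The span $W$ of $e_1,\dots,e_m$ satisfies (1) and (2). For (3), it suffices to show that $m/2$ copies of $\langle a\rangle$ are isometric over $F_v$ to $m/2$ copies of $\langle-a\rangle$.

If $D=F$, this holds because $\langle1,1,1,1\rangle$ is a multiplicative form which represents $-1$ over $F_v$. In the Hermitian case, it holds because $-1$ is a reduced norm from $D_v$. In the skew-Hermitian case, $a$ is a pure quaternion. The Hermitian forms $\langle1,1\rangle$ and $\langle-1,-1\rangle$ over the quadratic algebra $F_v[a]$ have the same rank and determinant, so they are isometric. An isometry between them commutes with $a$, and therefore takes $\langle a,a\rangle$ to $\langle-a,-a\rangle$.
\end{proof}

\begin{lem}\label{local}
Let $W$ be as above and $v$ a finite place. Then there are a $\Gamma_0$-invariant order $\fA_v\subseteq A\otimes F_v$ and a $g_v\in\tilde G(F_v)$ with $g_vP_Wg_v^{-1}\in\fA_v$.
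\end{lem}

\begin{proof}
The group $\Gamma_0$ is relatively compact at $v$, so it fixes a point $b$ in the building of $\tilde G$ over $F_v$. Let $E'$ be the unramified quadratic extension of $F_v$, with ring of integers $\mathcal O'$. The stabilizer of $b$ in $G(E')$ is compact, Zariski dense, and normalized by $\Gamma_0$. Its $\mathcal O'$-span is therefore a $\Gamma_0$-invariant order $\fA'$ in $A\otimes E'$. Set $\fA_v=\fA'\cap(A\otimes F_v)$.

Write $W\otimes F_v=U\oplus U'$ with $U$ and $U'$ totally isotropic. Let $\nu$ be the cocharacter of $G$ such that $\nu(\zeta)$ acts by $\zeta$ on $U$, by $\zeta^{-1}$ on $U'$, and trivially on $W^\perp$. The residue field of $E'$ has at least four elements, so there is a unit $\zeta$ such that $1-\zeta$ is a unit as well. By Theorem \ref{building}(3), there is a $g_v$ with $t=g_v\nu(\zeta)g_v^{-1}\in\fA'$. Then
\[
  1-g_vP_Wg_v^{-1}=\frac{(t-\zeta)(t-\zeta^{-1})}{(1-\zeta)(1-\zeta^{-1})}\in\fA'.\qedhere
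\]
\end{proof}

\begin{prop}\label{idempotent}
There are a $\Gamma_0$-invariant order $\fA\subseteq A$ and a subspace $W$ as in Lemma \ref{subspace} such that $P_W\in\fA$.
\end{prop}

\begin{proof}
The group $\Gamma_0$ preserves a lattice in $A$, and hence its left order. Given $W$, this order contains $P_W$ at all but finitely many places. At these places, replace it by the orders from Lemma \ref{local}. We obtain a $\Gamma_0$-invariant order $\fA$.

The finite adelic points $g$ of $\tilde G$ for which $gP_Wg^{-1}$ lies in all completions of $\fA$ form a non-empty open set. Since $\tilde G(F_w)$ is not compact, strong approximation shows that this set contains some $g\in\tilde G(F)$. Replace $W$ by $gW$.
\end{proof}

\section{Estimates for the tubes}\label{sectube}
Fix $\fA$ and $W$ as in Proposition \ref{idempotent}. Among the non-zero idempotents in $\fA$ which are fixed by $\sigma$ and have image in $W$, choose one of minimal rank and call it $Q$.

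For any $\sigma$-fixed idempotent $P$, the element $J=1-2P$ is an isometry of $h$ with $J^2=1$. Let $X_P$ be its fixed point set in $X$. It is a connected totally geodesic submanifold, and $J$ is unitary for the Hermitian product of any point of $X_P$. Since $X_Q$ contains a copy of the symmetric space of $\fg'$, its codimension is between $1$ and $c$.

\begin{lem}\label{overlap}
Every $x\in X$ lies within distance $3/10$ of $X_P$ for at most $\ell$ elements $P$ of the orbit $\Gamma_0Q$.
\end{lem}

\begin{proof}
Let $P$ and $P'$ be two such elements, with involutions $J$ and $J'$. We have $x=e^Yy$ for some $y\in X_P$ and some $Y$ tangent at $y$ with $|Y|\le3/10$. Thus $\|J\|_x=\|e^{-Y}Je^Y\|_y\le e^{3/5}$, and likewise for $J'$. Set $g=JJ'$. Then
\[
  Z=PP'-P'P=\tfrac14(g-g^{-1}),\qquad\|g^{\pm1}\|_x\le e^{6/5}.
\]
Hence the eigenvalues of $Z$ at $w$ have modulus at most $\frac12\cosh\frac65<1$. At every other archimedean place, $g$ lies in a compact group, and the eigenvalues of $Z$ have modulus at most $\frac12$.

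Since $Z\in\fA$, its eigenvalues are algebraic integers. All their conjugates have modulus less than one, so they vanish, and $Z$ is nilpotent. Suppose that $Z\ne0$, and let $N$ be its last non-zero power. Then $\sigma(N)N=\pm N^2=0$, so the image of $N$ is totally isotropic. This is impossible. Therefore $P$ and $P'$ commute.

Translating by $\Gamma_0$, we may assume that $P=Q$. Then $PP'$ is a $\sigma$-fixed idempotent in $\fA$ with image in that of $Q$. By minimality, $PP'=0$ or $PP'=P$. In the second case $P=P'$, since the ranks agree. So the idempotents in question are pairwise orthogonal, and there are at most $\ell$ of them.
\end{proof}

Let $\cF$ be the $\Gamma$-orbit of $X_Q$, and let $n_t(x)$ be the number of its members within distance $t$ of $x$. Since $[\Gamma:\Gamma_0]\le2$, Lemma \ref{overlap} gives $n_{3/10}\le2\ell$.

\begin{lem}\label{growth}
We have $\int_{\Gamma\backslash X}n_{1/10}\le e^{-\kappa/60}\int_{\Gamma\backslash X}n_{3/10}$.
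\end{lem}

\begin{proof}
By unfolding, $\int n_t$ is the volume of the tube of radius $t$ about $X_Q$, modulo the stabilizer of $X_Q$ in $\Gamma$. We compute it in normal coordinates.

Let $Y$ be a unit normal vector of $X_Q$. The differential of $1-2Q$ maps $Y$ to $-Y$, so it commutes with the Jacobi operator of $Y$. This operator therefore preserves the tangent and the normal space of $X_Q$. Denote its eigenvalues on $Y^\perp$ by $-\mu_i^2$, where $0\le\mu_i\le2$ and $\sum\mu_i^2=\kappa$. The volume density $\Theta(s)$ along $\exp(sY)$ is a product of factors $\cosh(\mu_is)$ and $\sinh(\mu_is)/\mu_i$.

Since $\tanh z\ge\frac56z$ on $[0,\frac35]$, we get for $s\le3/10$
\[
  (\log\Theta)'(s)\ge\sum\mu_i\tanh(\mu_is)\ge\tfrac56\kappa s.
\]
Thus $\Theta(s+\frac15)\ge e^{\kappa/60}\Theta(s)$ for $s\le1/10$. Now integrate over $s$ and $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{absolute}]
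Let $u$ be the function of Proposition \ref{rayleigh} for the family $\cF$. By Lemma \ref{growth}, the set $\{u>0\}$ occupies a fraction at most
\[
  2\ell e^{-(\ell-2)/60}\le1000\,e^{-8.3}<\tfrac14
\]
of the volume of $\Gamma\backslash X$. By the Cauchy--Schwarz inequality, subtracting the mean from $u$ leaves at least three quarters of $\int u^2$. Hence $\lambda_1(\Gamma\backslash X)\le\frac43\cdot\frac12\Lambda_X$.
\end{proof}

\section{Constraints on stable coverings}\label{secconstraints}
Let $\fg_W=P_W\fg_FP_W$ be the Lie algebra of isometries of $W$, and let $H\subseteq\Gamma$ be the subgroup which fixes $\fg_W$ pointwise.

\begin{lem}\label{cosets}
There is a $t$ such that every stable $\Gamma'\subseteq\Gamma$ has at most $t$ double cosets $\Gamma'\backslash\Gamma/H$.
\end{lem}

\begin{proof}
The submanifold $X_{P_W}$ is the product of the symmetric spaces of $W$ and $W^\perp$, the first of which may be a point. Let $\Sigma$ be a slice parallel to the second factor. It is totally geodesic of codimension $c$. Elements of $H$ are $F$-linear and fix the algebra $P_WAP_W$ generated by $\fg_W$. So they preserve $X_{P_W}$, act trivially on its first factor, and preserve $\Sigma$.

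The family $(\gamma\Sigma)$, indexed by $\gamma H\in\Gamma/H$, is locally finite. Indeed, the Cartan involutions of the points of $\Sigma$ all agree on $\fg_W$. If $\gamma\Sigma$ meets a given bounded set and $Y\in\fg_W\cap\fG_\Z$, then $\gamma Y$ is therefore bounded at $w$. It is bounded at the other archimedean places by compactness, and it lies in $\fG_\Z$. This leaves finitely many possibilities for the restriction of $\gamma$ to $\fg_W$. Since $\Gamma$ is cocompact, there is an $N$ such that no point is within distance $1/10$ of more than $N$ members of the family.

Let $u_1,\dots,u_k$ be the functions of Proposition \ref{rayleigh} associated to the $k$ orbits of $\Gamma'$ on $\Gamma/H$, normalized in $L^2(\Gamma'\backslash X)$. Let $f_1,\dots,f_n$ be an orthonormal basis of the span of the eigenfunctions on $\Gamma'\backslash X$ with eigenvalue at most $\Lambda_X$. By stability, $n$ does not depend on $\Gamma'$. Since $u_i$ has Rayleigh quotient at most $\Lambda_X/2$, we have $\sum_j\langle u_i,f_j\rangle^2\ge1/2$. Therefore
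\[
  \frac k2\le\sum_{i,j}\langle u_i,f_j\rangle^2\le\sum_{i,j}\int_{\supp u_i}f_j^2\le Nn.\qedhere
\]
\end{proof}

For a prime $p$, let $\cB_p$ be the building of $\G$ over $\Q_p$. For large $p$, the lattice $\fG_\Z$ determines a hyperspecial vertex $o_p\in\cB_p$. The second constraint is suggested by the theory of old forms.

\begin{lem}\label{fixed}
There are finite sets $B_p\subseteq\cB_p$, with $B_p=\{o_p\}$ for large $p$, with the following property. If a stable $\Gamma'\subseteq\Gamma$ fixes $b\in\cB_p$, then the closure of the facet of $b$ meets $B_p$.
\end{lem}

\begin{proof}
By the theorem of Kazhdan and Margulis \cite[Chapter XI]{Ra}, the index of $\Gamma$ in a discrete subgroup of $\Isom(X)$ is bounded. So every such overgroup normalizes one of finitely many subgroups of finite index in $\Gamma$. Their normalizers $\Gamma_1,\dots,\Gamma_k$ are lattices commensurable with $\Gamma$. Each $\Gamma_j$ fixes a point in $\cB_p$, which we may take to be $o_p$ for large $p$. Let $B_p$ consist of these points.

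Let $\Gamma_b$ be the group of automorphisms of $\fG$ which preserve $\fG_\Z[1/p]$ and fix $b$. It is commensurable with $\Gamma$ and contains $\Gamma'$. By Theorem \ref{absolute}, there is a non-constant $\Gamma_b$-invariant eigenfunction $f$ with eigenvalue at most $\Lambda_X$. By stability, $f$ is also $\Gamma$-invariant.

The stabilizer of $f$ in $\Isom(X)$ is closed, and its Lie algebra is an ideal by Borel's density theorem. Since $f$ is not constant, the stabilizer is discrete. Hence $\Gamma_b\subseteq\Gamma_j$ for some $j$, and $\Gamma_b$ fixes a point of $B_p$. By strong approximation, the closure of $\Gamma_b$ at $p$ contains the image of the stabilizer of $b$ in $\G(\Q_p)$. Now apply Theorem \ref{building}(2).
\end{proof}

\section{Proof of main theorem}\label{secmain}
In this section, $E$ is either $\Q_p$, for any prime $p$, or $\F_p$, for a large prime $p$. Here \emph{large} means larger than a bound which depends on $\Gamma$ and on the number of double cosets under consideration, but not on $\Gamma'$. Set $\fG_E=\fG_\Z\otimes E$, and let $\bar\Gamma$ and $\bar H$ be the closures of the images of $\Gamma$ and $H$ in $\GL(\fG_E)$.

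We use the following standard facts for large $p$; see \cite{No} and \cite[Window 9]{LS}. The Killing form $B$ of $\fG_\Z$ is non-degenerate modulo $p$, and $\fG_{\F_p}$ is spanned by nilpotent elements. The group $\tilde\Gamma$ maps onto $\G(\F_p)$, which is perfect. The image of $\G(\F_p)$ in $\GL(\fG_{\F_p})$ is generated by the $\exp(\ad N)$ with $N$ nilpotent. No proper closed subgroup of $\G(\Z_p)$ maps onto $\G(\F_p)$.

\begin{lem}\label{commutant}
Let $L\subseteq\bar\Gamma$ be a closed subgroup with at most $t$ double cosets $L\backslash\bar\Gamma/\bar H$. If $T\in\End(\fG_E)$ commutes with $L$, then $T$ commutes with $\ad\fG_E$.
\end{lem}

\begin{proof}
We claim that the tensors $\gamma Y_1\otimes\gamma Y_2$, with $\gamma\in\tilde\Gamma$ and $Y_1,Y_2\in\fg_W\cap\fG_\Z$, span $\fG_E\otimes\fG_E$. It suffices to prove this over $\bar\Q$ instead of $E$. There $\fG$ splits into simple factors, and the span is $\G$-invariant, since $\tilde\Gamma$ is Zariski dense. The tensor product of two different factors is irreducible and meets the span. A single factor is the exterior or symmetric square of the standard representation. Its tensor square is spanned by the tensors $(x_1x_2)\otimes(x_3x_4)$ with generic vectors $x_i$, and four generic vectors can be moved into $W$ by Witt's theorem. The claim follows.

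For $Y_1,Y_2$ as above, the function $g\mapsto B(TgY_1,gY_2)$ on $\bar\Gamma$ is left invariant under $L$ and right invariant under $\bar H$. So it takes at most $t$ values. We show that it is constant on $\tilde\Gamma$. For $E=\Q_p$, this holds because it is a polynomial function on the connected group $\G$. For $E=\F_p$, it restricts to a polynomial of bounded degree $d$ on each curve $s\mapsto g\exp(s\ad N)$. A non-constant polynomial of degree $d<p$ takes at least $p/d>t$ values, so these restrictions are constant.

Thus $B((g^{-1}Tg-T)\gamma Y_1,\gamma Y_2)=0$ for all $g,\gamma\in\tilde\Gamma$. By the claim, $T$ commutes with $\tilde\Gamma$, and hence with $\ad\fG_E$.
\end{proof}

\begin{lem}\label{semisimple}
Let $L$ be as in Lemma \ref{commutant}, and suppose that $L$ acts semisimply on $\fG_E$. If $E=\Q_p$, then $L$ is open in $\bar\Gamma$. If $E=\F_p$, then the elements of order $p$ in $L$ generate the image of $\G(\F_p)$.
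\end{lem}

\begin{proof}
For $E=\Q_p$, let $\fl$ be the Lie algebra of $L$. For $E=\F_p$, let $\fl$ be as in Theorem \ref{finite}(3). In both cases $\fl$ consists of derivations, so we may view it as an $L$-invariant subspace of $\fG_E$. It suffices to show that $\fl=\fG_E$.

There is a projection onto $\fl$ which commutes with $L$. By Lemma \ref{commutant}, its image $\fl$ and its kernel $\fm$ are ideals, and so $[\fl,\fm]=0$. If $E=\Q_p$, then an open subgroup of $L$ acts trivially on $\fm$. If $E=\F_p$, then $L$ acts on $\fm$ through a group of order prime to $p$, and Theorem \ref{finite}(1) applies. In either case, $L$ has a subgroup $L_0$ of finite index, bounded if $E=\F_p$, which acts on $\fm$ through an abelian group and semisimply.

The commutant of $L_0$ in $\End(\fm)$ therefore has dimension at least $\dim\fm$. By Lemma \ref{commutant} applied to $L_0$, this commutant commutes with $\ad\fm$. So its dimension is at most the number of simple factors of $\fm$ over $\bar E$. This forces $\fm=0$.
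\end{proof}

\begin{prop}\label{smallp}
Let $E=\Q_p$. Then the closures of the stable subgroups of $\Gamma$ have bounded index in $\bar\Gamma$.
\end{prop}

\begin{proof}
Otherwise there are stable subgroups whose closures $L_i$ have index tending to infinity. After passing to a subsequence, they converge to a closed subgroup $L$. That is, $L_iU=LU$ for every open normal subgroup $U\subseteq\bar\Gamma$ and all large $i$. By Lemma \ref{cosets} and compactness, $L$ has at most $t$ double cosets $L\backslash\bar\Gamma/\bar H$.

Stabilizers of points of $\cB_p$ are open, so a point fixed by $L$ is fixed by $L_i$ for large $i$. By Lemma \ref{fixed}, the fixed point set of $L$ in $\cB_p$ is bounded, and it is non-empty.

Suppose that the Zariski closure of $L$ has a non-trivial unipotent radical. By the theorem of Borel and Tits, $L$ then normalizes a proper parabolic subgroup of $\G$ over $\Q_p$. So $L$ fixes a point at infinity of $\cB_p$, and hence a ray, which is a contradiction. Thus $L$ acts semisimply, and it is open by Lemma \ref{semisimple}.

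Choose an open normal pro-$p$ subgroup $U_0$ of $\bar\Gamma$ contained in $L$. Its Frattini subgroup $U$ is open, since $U_0$ is finitely generated. For large $i$ we get $(L_i\cap U_0)U=U_0$, and hence $L_i\supseteq U_0$. This contradicts the choice of the $L_i$.
\end{proof}

\begin{prop}\label{largep}
There is a $p_0$ such that $\tilde\Gamma'$ maps onto $\G(\F_p)$ for every stable $\Gamma'\subseteq\Gamma$ and every $p>p_0$.
\end{prop}

\begin{proof}
Let $L$ be the image of $\Gamma'$ in $\GL(\fG_{\F_p})$. The image of $\tilde\Gamma'$ is a normal subgroup of bounded index in $L$. For large $p$, it therefore contains all $p$-elements of $L$.

Suppose that $L$ has a non-trivial normal $p$-subgroup. Then $L$ normalizes a proper parabolic subgroup of $\G$ over $\F_p$. So $\Gamma'$ preserves a facet of $\cB_p$ of positive dimension which has $o_p$ as a vertex. This facet is a product of simplices. Taking the barycenter of the face opposite to $o_p$ in each factor of positive dimension, we obtain a point fixed by $\Gamma'$. The closure of its facet does not contain $o_p$, which contradicts Lemma \ref{fixed}.

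Hence $L$ acts semisimply, by Theorem \ref{finite}(2). By Lemmas \ref{cosets} and \ref{semisimple}, $\tilde\Gamma'$ maps onto $\G(\F_p)$ modulo its center. Since $\G(\F_p)$ is perfect, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{congruence}]
Let $\Gamma'$ be stable and $K'=K(\Gamma')$. After enlarging $p_0$, Proposition \ref{largep} shows that $K'$ projects onto $\G(\Z_p)$ for all $p>p_0$.

We claim that $K'$ contains $\G(\Z_p)$ for these $p$. Otherwise $K'\cap\G(\Z_p)$ is a proper closed normal subgroup of $\G(\Z_p)$, so it does not map onto $\G(\F_p)$. Then $\G(\Z_p)/(K'\cap\G(\Z_p))$ has a simple quotient of Lie type in characteristic $p$. By Goursat's lemma, this simple group is also a quotient of the projection of $K'$ to the primes $p'\ne p$. However, by Larsen and Pink \cite{LP}, the composition factors of subgroups of $\GL_n(\F_{p'})$ are cyclic, of order bounded in terms of $n$, or of Lie type in characteristic $p'$. For $p_0$ large, this is a contradiction.

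Now choose open pro-$p$ subgroups $U_p\subseteq\G(\Q_p)$ for $p\le p_0$ whose product $U$ lies in $K(\Gamma)$. The closed subgroup $K'\cap U$ is the product of its projections to the $U_p$. By the claim and Proposition \ref{smallp}, these projections have index bounded independently of $\Gamma'$. Hence $[K(\Gamma):K']$ is bounded.

For congruence subgroups this bounds $[\Gamma:\Gamma']$, and $\Gamma$ has only finitely many subgroups of any given index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Margulis's theorem, the manifold is $\Gamma\backslash X$ for an arithmetic lattice $\Gamma$. By Theorem \ref{csp}, the index $[\tilde\Gamma:\tilde\Gamma']$ is at most a constant times the congruence degree of $\Gamma'$. Theorem \ref{congruence} now shows that stable subgroups have bounded index in $\Gamma$. So there are only finitely many of them.
\end{proof}

\section{Betti numbers}\label{secbetti}
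We use products of harmonic forms as test functions, in the spirit of the conformal bootstrap \cite{KMP}. The count of dimensions goes back to Li \cite{Li}.

\begin{proof}[Proof of Theorem \ref{betti}]
Let $m=\dim M$, and normalize the measures on $M$ and on a $[0,\Lambda]$-stable covering $M'$ to have mass one. Let $\omega_1,\dots,\omega_b$ be an orthonormal basis of the harmonic one-forms on $M'$. Set $f_{ij}=\langle\omega_i,\omega_j\rangle$ and $I=\sum_{i,j}\|f_{ij}\|_2^2$. At each point, the matrix $(f_{ij})$ is positive semidefinite of rank at most $m$, and its trace has integral $b$. Hence $I\ge b^2/m$.

By Bochner's formula,
\[
  \Delta f_{ij}=-2\Ric(\omega_i,\omega_j)-2\langle\nabla\omega_i,\nabla\omega_j\rangle.
\]
So the matrix $(2\kappa f_{ij}-\Delta f_{ij})$ is positive semidefinite as well. Pairing it with $(f_{ij})$ gives $\sum_{i,j}\|\nabla f_{ij}\|_2^2\le2\kappa I$.

Let $\phi_0,\dots,\phi_n$ be an orthonormal basis of the span of the eigenfunctions on $M$ with eigenvalue at most $\Lambda$, and set $S=\sum_k\|\phi_k\|_\infty^2$. By Bessel's inequality,
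\[
  \sum_{i,j,k}\langle f_{ij},\phi_k\rangle_{L^2}^2\le\sum_{i,k}\|\phi_k\omega_i\|_2^2\le bS.
\]
By stability, the $\phi_k$ account for the whole spectrum of $M'$ in $[0,\Lambda]$. Therefore $\Lambda(I-bS)\le2\kappa I$, and we conclude that $b\le mS\Lambda/(\Lambda-2\kappa)$.
\end{proof}

\end{document}
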